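# Maximal irredundant sets of every graph can be enumerated in incremental polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the maximal irredundant sets of an arbitrary graph can be enumerated in incremental polynomial time and polynomial space. Output-polynomial algorithms were known only for special graph classes, and none exists for hypergraphs unless P = NP. We also show that the minimal redundant sets of bipartite graphs cannot be enumerated in output-polynomial time unless P = NP, and we deduce a dichotomy for $F$-free graphs. These results settle output-polynomial solvability in both questions left open by Castelo, Chalopin, Defrain and Vilmin (MFCS 2026).

## 1. Introduction

Let $S$ be a set of vertices of a graph $G$. A *private neighbor* of $s\in S$ is a vertex $v$ with $N[v]\cap S=\{s\}$. The set $S$ is *irredundant* if each of its elements has a private neighbor, and *redundant* otherwise. In a hypergraph, $S$ is irredundant if for each $s\in S$ some edge $E$ satisfies $E\cap S=\{s\}$.

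An enumeration algorithm is *output-polynomial* if its total time is polynomial in the input size and the number of solutions. It is *incremental polynomial* if, in addition, it outputs the $j$-th solution within time polynomial in the input size and $j$.

### Previous results

Answering a question of Uno [2], Boros and Makino [3] proved that neither the maximal irredundant sets nor the minimal redundant sets of a hypergraph can be enumerated in output-polynomial time unless P = NP. For graphs, the best results I know of are the following.

**Maximal irredundant sets.** Polynomial delay is known for:

- split graphs (Uno [2]; a proof is in [4]);
- instances of bounded degeneracy (Conte, Kanté, Marino and Uno [5]);
- permutation and circular-permutation graphs (Blind, Creignou and Olive [1]);
- strongly orderable graphs (Castelo, Chalopin, Defrain and Vilmin [4, Theorem 1.5]).

The co-bipartite case is as hard as the general case [4, Theorem 1.4]. The general case is posed as open in [5] and [4, Question 1.2], and the authors of [4] expected it to be intractable. The bipartite case was also open [4, Question 5.1].

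**Minimal redundant sets.** Unless P = NP, there is no output-polynomial algorithm on split graphs or on co-bipartite graphs [4, Theorem 1.6]. Polynomial delay is possible on $(C_3,C_5,C_6,C_8)$-free graphs [4, Theorem 1.7]. The bipartite case was open [4, Question 5.1].

### New results

**Theorem 1.** *The maximal irredundant sets of every graph can be enumerated deterministically in incremental polynomial time and polynomial space. For a graph with $n$ vertices and $\mu$ maximal irredundant sets, each of the following is achievable:*

1. *total time $\mu^{11}n^{O(1)}$, in polynomial space;*
2. *the $j$-th solution within time $j^{15}n^{O(1)}$;*
3. *the $j$-th solution within time $j^{30}n^{O(1)}$, in polynomial space.*

*In (2) and (3), the algorithm halts within the bound for $j=\mu$.*

Every minimal dominating set is a maximal irredundant set. Kobayashi, Kurita and Wasa [6] recently showed that, under the Exponential Time Hypothesis, minimal dominating sets cannot be enumerated in output-polynomial time. By Theorem 1, the larger family can.

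The proof also explains why graphs differ from hypergraphs. The *transpose* $\mathcal H^t$ of a hypergraph $\mathcal H$ is obtained by exchanging the roles of vertices and edges.

**Theorem 2.** *For every hypergraph $\mathcal H$, the disjoint union of the families of maximal irredundant sets of $\mathcal H$ and of $\mathcal H^t$ can be enumerated in incremental polynomial time and polynomial space.*

Each of these two families alone is intractable by [3]. For the closed neighborhoods of a graph, the two families coincide.

**Theorem 3.** *Unless P = NP, the minimal redundant sets of bipartite graphs cannot be enumerated in output-polynomial time. This holds even for 2-degenerate bipartite graphs in which all but two vertices have degree at most 6.*

**Corollary 4.** *Assume P ≠ NP and fix a graph $F$. Minimal redundant sets can be enumerated in output-polynomial time on graphs with no induced $F$ if and only if $F$ is an induced subgraph of $P_4$.*

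I have not optimized the exponents in Theorem 1. Whether polynomial delay is possible on all graphs remains open.

### Method

We use the classical vertex-by-vertex search of Tsukiyama et al. [10] and Lawler, Lenstra and Rinnooy Kan [7], which was applied to irredundance in [4, 5]. Unless P = NP, the children of a search node cannot be listed in time polynomial in $n$ and their own number [4, Theorem 5.2]. We instead bound the work at a node by the total number of solutions on both sides of an incidence graph.

There are two new ingredients:

- A set in which every element has *two* private neighbors has size logarithmic in the number of solutions (Section 3).
- A candidate child is determined by one solution on each side, together with subsets of two such small sets (Section 4).

The proofs of Theorems 1 and 2 use no external results.

## 2. The bipartite setting

In Sections 2–6, $B$ is a bipartite graph with sides $X,Y$ and $n$ vertices. Neighborhoods in $B$ are **open**, and logarithms are binary. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

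Let $S$ be a subset of one side. An *$S$-private neighbor* of $s\in S$ is a vertex $w$ of the other side with $N(w)\cap S=\{s\}$. Call $S$

- *irredundant* if each of its elements has an $S$-private neighbor;
- *doubly irredundant* if each of its elements has at least two.

If $s\in S'\subseteq S$, then an $S$-private neighbor of $s$ is also $S'$-private. In particular, subsets of irredundant sets are irredundant.

Let $\mathcal M_X$ and $\mathcal M_Y$ be the families of maximal irredundant subsets of $X$ and of $Y$. We call their members *solutions*, and put $\mu_X=|\mathcal M_X|$ and $\mu_Y=|\mathcal M_Y|$. Both numbers are at least 1.

For an irredundant subset $S$ of a specified side, define $\operatorname{ext}(S)$ by scanning that side in a fixed order and adding each vertex whose addition preserves irredundance. This is a solution containing $S$, and it is computable in polynomial time.

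We apply this setting in two ways.

- **Hypergraphs.** If $B$ is the incidence graph of $\mathcal H$, then $\mathcal M_X$ and $\mathcal M_Y$ are the two families in Theorem 2.
- **Graphs.** Given $G$, let $X$ and $Y$ be copies of $V(G)$. Join the copy of $u$ in $X$ to the copy of $v$ in $Y$ when $u\in N_G[v]$. This relation is symmetric, so $\mathcal M_X$ and $\mathcal M_Y$ are both copies of the family of maximal irredundant sets of $G$.

Our subroutines *print* solutions, possibly with repetitions. Repetitions are removed at the end of Section 6.

## 3. Doubly irredundant sets are small

**Lemma 5.** *Let $(A_j^0,A_j^1)$, for $1\le j\le t$, be pairs of subsets of one side, where $0\le t\le n$. Suppose that every selection*
$$A_\sigma=\bigcup_{j=1}^t A_j^{\sigma_j},\qquad \sigma\in\{0,1\}^t,$$
*is irredundant. Let $\alpha$ be the number of distinct sets $\operatorname{ext}(A_\sigma)$. Then one of these sets contains $A_j^0\cup A_j^1$ for all but at most $\log\alpha$ indices $j$. We can print all the sets $\operatorname{ext}(A_\sigma)$ and find such a set in time $2^t n^{O(1)}$ and polynomial space.*

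*Proof.* Some set $S$ equals $\operatorname{ext}(A_\sigma)$ for at least $2^t/\alpha$ vectors $\sigma$. Suppose that $A_j^0\cup A_j^1\not\subseteq S$ for exactly $\ell$ indices. At each such index, at most one value of $\sigma_j$ is compatible with $A_\sigma\subseteq S$. Hence $2^t/\alpha\le 2^{t-\ell}$, so $\ell\le\log\alpha$.

The algorithm runs through all $\sigma$ and keeps a set $\operatorname{ext}(A_\sigma)$ with the smallest $\ell$. ∎

**Lemma 6 (doubling).** *Let $C$ be a doubly irredundant set, partitioned into nonempty blocks $C_1,\dots,C_t$. There is a procedure, running in time $2^t n^{O(1)}$ and polynomial space, that prints some solutions, discards some blocks, and returns a doubly irredundant set $C^*$ such that:*

- *$|C^*|$ is twice the total size of the blocks not discarded;*
- *at most $\log(\alpha\beta)$ blocks are discarded, where $\alpha$ and $\beta$ are the numbers of distinct solutions printed on the two sides.*

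*Proof.* By symmetry assume $C\subseteq Y$. For each $c\in C$, choose two different $C$-private neighbors $a(c),b(c)\in X$. These $2|C|$ vertices are distinct. Among them, $c$ is adjacent exactly to $a(c)$ and $b(c)$.

*Step 1.* Consider the pairs $(a(C_j),\,b(C_j))$. Every selection is irredundant, because it contains exactly one of $a(c),b(c)$ for each $c$, and $c$ is a private neighbor of that vertex.

Apply Lemma 5. It prints $\alpha$ distinct members of $\mathcal M_X$ and returns a set $S\in\mathcal M_X$. Discard the at most $\log\alpha$ blocks with $a(C_j)\cup b(C_j)\not\subseteq S$. Let $C'$ be the union of the remaining blocks, and put $A=a(C')\cup b(C')\subseteq S$.

For $c\in C'$, choose $S$-private neighbors $p(c)$ of $a(c)$ and $q(c)$ of $b(c)$. Then
$$N(p(c))\cap A=\{a(c)\},\qquad N(c)\cap A=\{a(c),b(c)\},\qquad N(q(c))\cap A=\{b(c)\}.\tag{1}$$
Thus the vertices $p(c),c,q(c)$, for $c\in C'$, are all distinct. The paths
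$$p(c)\;-\;a(c)\;-\;c\;-\;b(c)\;-\;q(c)$$
are induced and disjoint, with no edges between them.

*Step 2.* For the remaining blocks, consider the pairs $(C_j,\ p(C_j)\cup q(C_j))$. By (1), every selection is irredundant. Indeed, if $c$ is selected, it has the private neighbor $a(c)$. If $p(c)$ and $q(c)$ are selected, they have the private neighbors $a(c)$ and $b(c)$.

Apply Lemma 5. It prints $\beta$ distinct members of $\mathcal M_Y$ and returns a set $T\in\mathcal M_Y$. Discard the at most $\log\beta$ further blocks with $C_j\cup p(C_j)\cup q(C_j)\not\subseteq T$. Let $C''$ be the union of the blocks that remain, and return
$$C^*=p(C'')\cup q(C'')\subseteq T .$$

We have $|C^*|=2|C''|$. Let $c\in C''$. By (1), $a(c)$ is a $C^*$-private neighbor of $p(c)$. Since $T$ is irredundant, $p(c)$ also has a $T$-private neighbor, which is $C^*$-private too. That neighbor is not $a(c)$, because $a(c)$ has the two neighbors $p(c)$ and $c$ in $T$. The same argument applies to $q(c)$ and $b(c)$. Hence $C^*$ is doubly irredundant. ∎

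**Corollary 7.** *The maximum size $d$ of a doubly irredundant set satisfies $2^d\le(\mu_X\mu_Y)^2$.*

*Proof.* Apply Lemma 6 to a doubly irredundant set of size $d$, with singleton blocks. Then
$$d\ \ge\ |C^*|\ \ge\ 2\bigl(d-\log(\mu_X\mu_Y)\bigr),$$
so $d\le2\log(\mu_X\mu_Y)$. ∎

The incremental algorithm needs a constructive version of this bound.

**Lemma 8.** *Let $k\ge2$ be a power of two. Given a doubly irredundant set of size at least $t=6\log k$, we can print at least $k$ distinct solutions from one of the two sides, in time $k^6n^{O(1)}$ and polynomial space.*

*Proof.* Split the current set $C$ into $t$ blocks whose sizes lie in $\{g,g+1\}$, where $g\ge1$, and apply Lemma 6. If $|C^*|>|C|$, replace $C$ by $C^*$ and repeat. Otherwise stop. There are at most $n$ rounds, each taking time $2^tn^{O(1)}=k^6n^{O(1)}$.

Suppose that $\ell$ blocks are discarded in the last round. Since $|C^*|\le|C|$, the total size of the kept blocks is at most that of the discarded blocks. Therefore
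$$(t-\ell)g\le\ell(g+1)\le2\ell g,$$
and $\ell\ge t/3=2\log k$. In this round $\alpha\beta\ge2^\ell\ge k^2$, so $\max(\alpha,\beta)\ge k$. ∎

## 4. Adding one vertex

Fix an irredundant set $I\subseteq X$ and a vertex $v\in X\setminus I$. For each $z\in I$, fix an $I$-private neighbor $\pi(z)$. Put
$$R=\{z\in I:\pi(z)\in N(v)\},\qquad W=I\setminus R,\qquad Y_0=Y\setminus\pi(W).$$
For every $w\in W$ we have
$$N(\pi(w))\cap(I+v)=\{w\}\qquad\text{and}\qquad N(w)\cap\pi(W)=\{\pi(w)\}.\tag{2}$$
Define two families:
$$\mathcal K=\{K\subseteq R: K+v\text{ is irredundant}\},\qquad \mathcal U=\{N(J)\cap W: J\subseteq Y_0\}.$$

**Lemma 9.** *If $Z$ is maximal among the irredundant subsets of $I+v$, and $v\in Z$, then*
$$Z=(K+v)\cup(W\setminus U)\quad\text{for some }K\in\mathcal K,\ U\in\mathcal U.\tag{3}$$
*Distinct pairs $(K,U)$ give distinct sets in (3).*

*Proof.* Put $K=Z\cap R$, which belongs to $\mathcal K$. For each $z\in K+v$, choose a $Z$-private neighbor $\rho(z)$. By (2), $\rho(z)\in Y_0$. Hence $U=N(\rho(K+v))\cap W$ belongs to $\mathcal U$.

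No $\rho(z)$ has a neighbor in $Z\cap W$, so $Z$ is contained in $Z'=(K+v)\cup(W\setminus U)$. The set $Z'$ is irredundant: $\rho(z)$ is $Z'$-private for each $z\in K+v$, and by (2), $\pi(w)$ is $Z'$-private for each $w\in W\setminus U$. By maximality, $Z=Z'$.

The last assertion holds because $R$, $W$ and $\{v\}$ are disjoint. ∎

**Lemma 10.** *Each of $\mathcal K$ and $\mathcal U$ can be listed without repetition, with polynomial delay and in polynomial space.*

*Proof.* Use standard backtracking: decide for one element at a time whether to include it, and enter only branches that contain a member of the family. It suffices to decide in polynomial time, for disjoint subsets $P,Q$ of the ground set, whether some member contains $P$ and avoids $Q$.

For $\mathcal K$, this holds exactly when $P+v$ is irredundant. For $\mathcal U$, it holds exactly when
$$P\subseteq N\bigl(\{y\in Y_0:N(y)\cap Q=\emptyset\}\bigr).\qquad ∎$$

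The next lemma charges $\mathcal K$ to solutions in $X$, and $\mathcal U$ to solutions in $Y$.

**Lemma 11 (charging).** *Let $(\mathcal F,\mathcal M)$ be either $(\mathcal K,\mathcal M_X)$ or $(\mathcal U,\mathcal M_Y)$. There is a polynomial-time computable map $f:\mathcal F\to\mathcal M$ with the following property. From each $S$ in the image of $f$, we can compute in polynomial time a doubly irredundant set $D(S)$ such that*
$$|f^{-1}(S)|\le2^{|D(S)|}.$$

*Proof for $\mathcal K$.* Put $f(K)=\operatorname{ext}(K+v)$ and $D(S)=S\cap R$. If $f(K)=S$, then $K\subseteq D(S)$, which gives the inequality.

Each $z\in D(S)$ has two $D(S)$-private neighbors. One is $\pi(z)$, since $D(S)\subseteq I$. The other is any $S$-private neighbor of $z$. They differ because $\pi(z)$ is adjacent to $v\in S$.

*Proof for $\mathcal U$.* Given $U\in\mathcal U$, compute an inclusion-minimal $J_U\subseteq Y_0$ with $N(J_U)\cap W=U$. To do so, start from $\{y\in Y_0:N(y)\cap W\subseteq U\}$ and delete vertices greedily. We claim that
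$$Q_U=J_U\cup\pi(W\setminus U)$$
is irredundant.

- Let $y\in J_U$. By minimality, some $u\in U$ has $y$ as its only neighbor in $J_U$. By (2), $u$ has no neighbor in $\pi(W\setminus U)$. So $u$ is $Q_U$-private for $y$.
- Let $w\in W\setminus U$. Then $w$ has no neighbor in $J_U$. By (2), it is $Q_U$-private for $\pi(w)$.

Put $f(U)=\operatorname{ext}(Q_U)$. For $S$ in the image of $f$, define
$$W_0(S)=\{w\in W:\pi(w)\notin S\},$$
$$W_1(S)=\{w\in W:\pi(w)\in S\text{ and }N(w)\cap S\cap Y_0\ne\emptyset\},$$
and $D(S)=\pi(W_1(S))$. If $f(U)=S$, then
$$W_0(S)\ \subseteq\ U\ \subseteq\ W_0(S)\cup W_1(S).$$
The first inclusion holds because $\pi(W\setminus U)\subseteq S$. The second holds because every element of $U$ has a neighbor in $J_U\subseteq S\cap Y_0$. So there are at most $2^{|W_1(S)|}=2^{|D(S)|}$ possibilities for $U$.

Finally, let $w\in W_1(S)$. By (2), $w$ is a $D(S)$-private neighbor of $\pi(w)$. Since $D(S)\subseteq S$, so is any $S$-private neighbor of $\pi(w)$. These two differ, because $w$ has at least two neighbors in $S$: the vertex $\pi(w)$ and a vertex of $Y_0$. Hence $D(S)$ is doubly irredundant. ∎

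Lemma 11 and Corollary 7 give
$$|\mathcal K|\le\mu_X2^d\le\mu_X^3\mu_Y^2,\qquad |\mathcal U|\le\mu_Y2^d\le\mu_X^2\mu_Y^3.\tag{4}$$

## 5. An output-polynomial algorithm

Write $X=\{x_1,\dots,x_m\}$ and $X_i=\{x_1,\dots,x_i\}$. Let $\mathcal M_i$ be the family of sets that are maximal among the irredundant subsets of $X_i$. Private neighbors are still taken in all of $Y$. Thus $\mathcal M_0=\{\emptyset\}$ and $\mathcal M_m=\mathcal M_X$.

For $I\in\mathcal M_i$, maximality gives
$$\operatorname{ext}(I)\cap X_i=I.\tag{5}$$
So $\operatorname{ext}$ is injective on $\mathcal M_i$, and $|\mathcal M_i|\le\mu_X$.

Form a tree whose nodes on level $i$ are the pairs $(i,I)$ with $I\in\mathcal M_i$. The root is $(0,\emptyset)$. The parent of $(i+1,Z)$ is $(i,I)$, where $I$ is the greedy extension of $Z-x_{i+1}$ to a maximal irredundant subset of $X_i$.

Let $(i+1,Z)$ be a child of $(i,I)$, and put $v=x_{i+1}$. Then $Z\subseteq I+v$. If $v\notin Z$, the maximality of $Z$ forces $Z=I$. If $v\in Z$, then $Z$ has the form (3) by Lemma 9.

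We can therefore list the children of $(i,I)$ without repetition. We run through $I$ and all the sets (3), using Lemma 10. For each candidate we test, in polynomial time, whether it belongs to $\mathcal M_{i+1}$ and has parent $(i,I)$. This takes time
$$(|\mathcal K|+1)(|\mathcal U|+1)\,n^{O(1)}.\tag{6}$$

Let **Search** be the depth-first traversal of this tree that outputs the sets on level $m$.

**Proposition 12.** *Search lists $\mathcal M_X$ without repetition, in time $\mu_X^6\mu_Y^5\,n^{O(1)}$ and polynomial space.*

*Proof.* The tree has at most $(m+1)\mu_X$ nodes. By (4) and (6), each costs $\mu_X^5\mu_Y^5n^{O(1)}$ time. For each of the at most $m+1$ nodes on the current path, we store only its set and the states of two polynomial-space enumerations. ∎

For a graph, $\mu_X=\mu_Y=\mu$. This proves Theorem 1(1).

## 6. Incremental polynomial time

**Lemma 13.** *For each power of two $k\ge2$, there is a procedure Phase$(k)$ that prints only solutions, runs in time $k^{15}n^{O(1)}$, and uses space polynomial in $n+\log k$. It does one of the following:*

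- *it prints all of $\mathcal M_X$ and reports completion;*
- *it stops early, having printed at least $k$ distinct solutions from one side.*

*Proof.* Run Search. On entering a node $(i,I)$, perform the following steps before generating its children.

1. Print $\operatorname{ext}(I)$. If this is the $k$-th node entered on level $i$, stop early.
2. If $i<m$, process separately each of the families $\mathcal K$ and $\mathcal U$ defined by $I$ and $v=x_{i+1}$. List its members $A$ using Lemma 10, and for each one do the following.
   - (a) Print $S=f(A)$ and compute $D(S)$, as in Lemma 11.
   - (b) If $|D(S)|\ge6\log k$, run Lemma 8 on $D(S)$ and stop early.
   - (c) Otherwise, if $A$ is the $k^7$-th member listed from this family, stop early.

If the traversal finishes, report completion. In that case all of $\mathcal M_X$ has been printed in step 1 on level $m$.

Each kind of early stop yields $k$ distinct solutions from one side. In step 1, this follows from (5). In step 2(b), it follows from Lemma 8. In step 2(c), every set $S$ printed for the family has $|D(S)|<6\log k$, and so has at most $k^6$ preimages. The $k^7$ listed members therefore have at least $k$ distinct images.

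At most $(m+1)k$ nodes are entered. Steps 1 and 2 cost $k^7n^{O(1)}$ per node. Children are generated only when $|\mathcal K|,|\mathcal U|<k^7$, at cost $k^{14}n^{O(1)}$ by (6). This gives the time bound. Beyond the space for Search and Lemma 8, we need only $O(n)$ counters of $O(\log k)$ bits. ∎

*Proof of Theorems 1 and 2.* For $k=2,4,8,\dots$, run Phase$(k)$ on $B$, and then on $B$ with its sides exchanged. Halt when both runs report completion. At that point all solutions have been printed.

By Lemma 13, at the end of stage $k$ we have printed either all solutions, or at least $k$ distinct solutions from one side. Consequently:

- The algorithm halts at a stage $k\le2\max(\mu_X,\mu_Y)\le2^{n+1}$. In particular it uses polynomial space.
- The $j$-th distinct solution appears at a stage $k\le2j$, hence within time $j^{15}n^{O(1)}$.

For a graph $G$, identify each printed set with the corresponding subset of $V(G)$. Distinct solutions from the same side remain distinct, so both conclusions still hold.

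It remains to remove repetitions. Storing earlier outputs in a trie gives Theorem 1(2).

To stay in polynomial space, use recomputation instead. When the algorithm prints its $h$-th item, run a second copy from the beginning through the first $h-1$ items, and output the item only if it is not among them. The algorithm is deterministic, so this removes exactly the repetitions. Up to polynomial factors, it squares the running time, and the space stays polynomial. This proves Theorem 1(3) and Theorem 2. ∎

## 7. Minimal redundant sets in bipartite graphs

We return to irredundance in a graph, defined by closed neighborhoods. Call $v\in R$ *redundant in $R$* if it has no private neighbor. Equivalently, $N[v]\subseteq N[R-v]$.

If $R$ is a minimal redundant set and $v$ is redundant in $R$, then
$$|R|\le\deg(v)+2.\tag{7}$$
Indeed, for each vertex of $N[v]$ choose one vertex of $R-v$ that dominates it. Together with $v$, the chosen vertices form a redundant subset of $R$, which must equal $R$.

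Theorem 5.3 of [4] proves hardness for the subfamily of minimal redundant sets with a prescribed redundant vertex $x$ and a prescribed neighbor $y$. We borrow its use of $x$, $y$ and a pendant vertex. Our construction additionally ensures that, for an unsatisfiable formula, *all* minimal redundant sets have bounded size.

### The construction

Satisfiability is NP-complete when each clause has at most three literals and each variable occurs at most three times (Tovey [9]). Let $\varphi$ be such a formula. By adding unused variables, we may assume it has at least seven variables. Build $G_\varphi$ as follows.

- Take a path $x-y-u$.
- For each variable $i$, add literal vertices $\ell_i,\bar\ell_i$. Add two vertices $a_i,a_i'$, each adjacent to $x,\ell_i,\bar\ell_i$.
- For each clause $j$, add a vertex $z_j$ adjacent to $y$. Add two vertices $c_j,c_j'$, each adjacent to $x,z_j$.
- For each literal $\ell$ of clause $j$, add a vertex $w_{j,\ell}$ adjacent to $z_j$ and to the complementary literal $\bar\ell$.

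The graph is bipartite, with one side consisting of $x$, $u$, the literals and the $z_j$. All vertices other than $x,y$ have degree at most 6.

The graph is also 2-degenerate. Delete the vertices $w_{j,\ell},c_j,c_j'$, and then the literals. Each has degree at most 2 when it is deleted, and what remains is a tree.

**Lemma 14.** *The formula $\varphi$ is satisfiable if and only if $G_\varphi$ has a minimal redundant set of size at least 9.*

*Proof.* Suppose first that $L$ is the set of true literals of a satisfying assignment. Put
$$R=\{x,y\}\cup\{z_j:j\text{ a clause}\}\cup L.$$
Then $|R|\ge9$. The set $R-x$ dominates $N[x]$, so $x$ is redundant in $R$.

Every other element of $R$ has a private neighbor:

- $y$ has $u$;
- each literal in $L$ has itself;
- $z_j$ has $w_{j,\ell}$, for any true literal $\ell$ of clause $j$.

These remain private in subsets of $R$. If we remove $y$, some $z_j$, or the literal of some variable $i$, then $x$ gains the private neighbor $x$, $c_j$, or $a_i$, respectively. Hence every proper subset of $R$ is irredundant, and $R$ is minimal redundant.

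Conversely, let $R$ be minimal redundant with $|R|\ge9$. By (7), only $x$ or $y$ can be redundant in $R$. If $y$ were redundant, then $R-y$ would dominate $u$, forcing $u\in R$. But $\{y,u\}$ is already redundant, which contradicts minimality. So **$x$ is the only redundant vertex of $R$**. We now determine $R$ in four steps.

1. *The set $R$ contains every $z_j$ and at least one literal of each variable.* We cannot have both $c_j,c_j'\in R$, since $N[c_j]\subseteq N[x]\cup N[c_j']$ would make $c_j$ redundant. A member of this pair outside $R$ must be dominated by $R-x$, so $z_j\in R$. The same argument for $a_i,a_i'$ shows that $\ell_i$ or $\bar\ell_i$ lies in $R$.

2. *No $c_j$ or $c_j'$ lies in $R$.* Its closed neighborhood is dominated by $\{x,z_j\}\subseteq R$, so it would be redundant.

3. *No $a_i$ or $a_i'$ lies in $R$.* Otherwise take a literal $\ell\in R$ of variable $i$. The vertex $\ell$ is dominated by $a_i$ or $a_i'$. Its neighbors $a_i,a_i'$ are dominated by $x$, and each of its other neighbors is dominated by some $z_j$. So $\ell$ would be redundant.

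4. *The vertex $y$ lies in $R$.* The set $R-x$ dominates $x$, and steps 2 and 3 exclude all other neighbors of $x$.

For each variable, choose one of its literals in $R$ and make it true. Consider a clause $j$. Its vertex $z_j$ has a private neighbor. The vertex $z_j$ itself is dominated by $y$, and $y,c_j,c_j'$ are dominated by $x$. So the private neighbor is some $w_{j,\ell}$. Then $\bar\ell\notin R$, so $\ell$ was made true. Thus every clause is satisfied. ∎

*Proof of Theorem 3.* Suppose an algorithm lists the $M$ minimal redundant sets of any such $\nu$-vertex graph within $P(\nu,M)$ steps, where $P$ is a nondecreasing polynomial. Run it on $G_\varphi$ for $P(\nu,(\nu+1)^8)$ steps.

If it halts, its output decides satisfiability by Lemma 14. Otherwise there are more than $(\nu+1)^8$ minimal redundant sets. One of them then has size at least 9, so $\varphi$ is satisfiable. Hence P = NP. ∎

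*Proof of Corollary 4.* Suppose that $F$ is an induced subgraph of $P_4$. We show by induction that minimal redundant sets of $P_4$-free graphs have size at most 3. They can then be listed in polynomial time.

A $P_4$-free graph with at least two vertices is the disjoint union or the join of two smaller graphs [8]. In a disjoint union, a minimal redundant set is a minimal redundant set of one part. In a join, two vertices from different parts dominate the graph, so a minimal redundant set meeting both parts has size at most 3. A subset of one part with at least two elements has the same private neighbors in the join as in that part, and singletons are always irredundant. So a minimal redundant set contained in one part is minimal redundant in that part. This completes the induction.

Now suppose that $F$ is not an induced subgraph of $P_4$. A graph that is both bipartite and co-bipartite has at most four vertices, and is $2K_2$, $C_4$, or an induced subgraph of $P_4$. Neither $2K_2$ nor $C_4$ is a split graph. Thus $F$ lies outside at least one of the hereditary classes of bipartite, co-bipartite and split graphs, and all graphs of that class are $F$-free. Hardness follows from Theorem 3 in the first case, and from [4, Theorem 1.6] in the other two. ∎
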